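\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}{\operatorname{h}}
\newcommand{\tl}{\operatorname{t}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Ghor algebras in arbitrary genus]{Ghor algebras, toric algebras,\\ and noetherianity in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relations of a ghor algebra are read off from the perfect matchings of a dimer quiver. Beil described the relations, the center, and the largest simple modules for nondegenerate quivers on a torus. We do so for all dimer quivers on all closed oriented surfaces, over any algebraically closed field, and we determine exactly which sets of perfect matchings can be used. For nondegenerate quivers we show that the ghor algebra is noetherian if and only if it equals Broomhead's toric algebra. We then prove that in each genus $g\ge 2$ only finitely many of these ghor algebras are noetherian, confirming a suggestion of Baur and Beil.
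\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a closed connected oriented surface $\Sigma$ of genus $g\geq 0$. A finite quiver $Q\subset\Sigma$ is a \emph{dimer quiver} if it cuts $\Sigma$ into open discs, the faces, whose boundaries are oriented cycles, the \emph{unit cycles}. A set of arrows meeting each unit cycle exactly once is a \emph{perfect matching}, and $Q$ is \emph{nondegenerate} if the perfect matchings cover its arrows. A perfect matching $x$ is \emph{simple} if $Q\setminus x$ is strongly connected. Write $\PP$ and $\SM$ for the sets of perfect and simple matchings, and put $n:=|Q_0|$.

Each subset $\PP_0\subseteq\PP$ defines an algebra homomorphism
$$\tau_{\PP_0}: kQ\to M_n(k[\PP_0]),\qquad e_i\mapsto e_{ii},\qquad a\mapsto e_{\hd(a),\tl(a)}\prod_{x\in\PP_0:\ x\ni a}x .$$
Put $\eta:=\tau_{\PP}$. The \emph{ghor algebra} of $Q$, introduced by Beil \cite{B}, is $\Lambda:=kQ/\ker\eta$, and we identify it with the image of $\eta$. If $\PP=\emptyset$ then $\Lambda=M_n(k)$, so we assume throughout that $\PP\neq\emptyset$. Regarding the corner rings $e_i\Lambda e_i$ as subrings of $k[\PP]$, set
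$$R:=\bigcap_{i\in Q_0}e_i\Lambda e_i,\qquad S:=k\Big[\bigcup_{i\in Q_0}e_i\Lambda e_i\Big],\qquad T:=\Lambda S\subseteq M_n(k[\PP]).$$
The ring $S$ is the \emph{cycle algebra}. For nondegenerate $Q$, the algebra $T$ is Broomhead's \emph{toric algebra}; see \cite[Chapter 5]{Br} and \cite[Remark 2.5]{B}.

Suppose $\Sigma$ is a torus and $Q$ is nondegenerate. Beil contracts $Q$ to a cancellative quiver with the same cycle algebra, and pulls back its simple matchings to a set $\PP_0$. His main theorem \cite[Theorem 1.1]{B} says that $\tau_{\PP_0}$ detects the relations of $\Lambda$, that it classifies the simple modules of maximal dimension when $k$ is uncountable, and that $R$ and $S$ are the centers of the ghor algebras of the two quivers. Moreover, $\Lambda$ is noetherian exactly when it is the dimer algebra of $Q$ \cite{B2}. In higher genus, Baur and Beil determined the relations and the center for the class of \emph{geodesic} ghor algebras \cite{BB1}. They found very few noetherian examples, and suggested that there might be only finitely many in each genus $g\ge2$ \cite[Section 2]{BB2}.

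We answer the following questions on every surface:
\begin{itemize}
\item \emph{Precisely which sets $\PP_0$ detect the relations of $\Lambda$, and which classify its largest simple modules?}
\item \emph{When is $\Lambda$ noetherian?}
\item \emph{Are noetherian ghor algebras finite in number when $g\geq 2$?}
\end{itemize}

The difference of two perfect matchings is a $1$-cocycle on $\Sigma$. Let $d-1$ be the dimension of the subspace of $H^1(\Sigma,\R)$ spanned by all these differences. Call a nonempty set $\PP_0$ \emph{spanning} if the differences of its own elements span the same subspace. Say that $\tau_{\PP_0}$ \emph{classifies} a $\Lambda$-module if the module is isomorphic to $k^n$, with the action given by evaluating $\tau_{\PP_0}$ at some point of $k^{\PP_0}$.

\begin{Theorem}\label{main} \textup{(Theorems \ref{center}--\ref{finite}.)}
Let $Q$ be a dimer quiver on $\Sigma$, and let $\PP_0\subseteq\PP$.
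\begin{enumerate}
\item We have $kQ/\ker\tau_{\PP_0}\cong\Lambda$ if and only if $\PP_0$ is spanning. Every minimal such set has $d$ elements, and $d=2g+1$ if $Q$ is nondegenerate.
\item The map $\tau_{\PP_0}$ classifies all simple $\Lambda$-modules of maximal dimension if and only if $\PP_0$ is spanning and contains $\SM$.
\item The centers of $\Lambda$ and $T$ are $R$ and $S$. Both have Krull dimension $d$, and $S$ is a normal Gorenstein toric ring.
\end{enumerate}
Now let $Q$ be nondegenerate.
\begin{enumerate}\setcounter{enumi}{3}
\item The algebra $\Lambda$ is noetherian if and only if $\Lambda=T$, if and only if $R=S$, if and only if the following holds:
\begin{enumerate}
\item[($*$)] whenever deleting a union of perfect matchings from $Q$ leaves a cycle, it leaves a cycle through each vertex.
\end{enumerate}
\item For each $g\geq2$, only finitely many isomorphism classes of noetherian algebras $\Lambda$ arise from such quivers.
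\end{enumerate}
\end{Theorem}

Parts (1) and (2) are optimal even on a torus. There they show that three perfect matchings always suffice for the relations, which answers the minimality question in \cite[Section 1]{B}, and that $k$ need not be uncountable. Cyclic contractions are unavailable in higher genus (Example \ref{nocontraction}). In their place we use linear programming duality, and a way of sweeping $\Sigma$ by equivalent cycles.

Most of the work goes into part (5). Its proof bounds $n$ by an explicit function of $g$, but that function is doubly exponential. Example \ref{hyperelliptic} has $n=2g+2$, and we have not determined the best bound.

\section{Preliminaries}

Paths are composed from right to left. A \emph{cycle} is a closed path of positive length, and it is \emph{simple} if it visits no vertex twice. The quiver $Q$ is connected and is a union of cycles, so it is strongly connected.

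\subsection{Chains and degrees}

Let $Q_2$ be the set of faces. Each arrow $a$ has a face $a^+$ on its left and a face $a^-$ on its right. This splits $Q_2$ into positive faces $Q_2^+$ and negative faces $Q_2^-$, so the dual graph of $Q$ is connected and bipartite. Its perfect matchings are those of $Q$.

A \emph{chain} is an element of $\Z^{Q_1}$, and a \emph{circulation} is a chain with zero boundary. We regard paths as chains, and sets of faces as elements of $\Z^{Q_2}$. For $h\in\Z^{Q_2}$ put
$$(\partial h)(a):=h(a^+)-h(a^-),\qquad \epsilon(h):=\sum_{f\in Q_2^+}h(f)-\sum_{f\in Q_2^-}h(f).$$
The chains $\partial h$ are the null-homologous circulations. For a chain $z$ and $x\in\PP$, put $x(z):=\sum_{a\in x}z(a)$. The \emph{degree} of $z$ is
$$\ov z:=(x(z))_{x\in\PP}\in\Z^{\PP}.$$
For a path $p$, this is the exponent of the monomial entry of $\eta(p)$. Unit cycles have degree $\sigma:=(1,\dots,1)$, and
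\begin{equation}\label{eps}
\ov{\partial h}=\epsilon(h)\,\sigma .
\end{equation}
Write $z\sim z'$ if $z'-z=\partial h$ for some $h$ with $\epsilon(h)=0$.

We use Egerv\'ary's theorem \cite[Chapter 17]{Sch} in the following form. In a bipartite graph with integer edge weights and a perfect matching, the least weight of a perfect matching is the maximum of $\sum_f\lambda(f)$, taken over integer functions $\lambda$ on the nodes such that $\lambda(f)+\lambda(f')$ is at most the weight of each edge $ff'$.

\begin{Lemma}\label{egervary}
If $z$ is a chain with $\ov z\geq0$, then $z\sim z'$ for some chain $z'\geq0$.
\end{Lemma}

\begin{proof}
Weight the dual graph by $z$, and let $\lambda$ attain the maximum $\mu\geq0$. Put $h=-\lambda$ on $Q_2^+$ and $h=\lambda$ on $Q_2^-$. Then $z+\partial h\geq0$ and $\epsilon(h)=-\mu$. Now increase $h$ by $\mu$ on one positive face.
\end{proof}

\subsection{The lattice of cycles}

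Let $M\subseteq\Z^{\PP}$ be the group of degrees of circulations, and put $M^+:=M\cap\N^{\PP}$. Let $M_i\subseteq M^+$ be the monoid of degrees of closed paths at $i$, so that $e_i\Lambda e_i=k[M_i]$.

The perfect matchings, viewed as functionals on $M_\R:=M\otimes\R$, span the dual space and take the value $1$ at $\sigma$. Their differences act through their cohomology classes. Hence $\operatorname{rank}M=d$, and $\PP_0$ is spanning exactly when the projection $M\to\Z^{\PP_0}$ is injective. Let $\Delta$ be the convex hull of these functionals; it has dimension $d-1$. The cone $C:=M_\R\cap\R_{\geq0}^{\PP}$ is dual to the cone over $\Delta$. A \emph{corner} is a perfect matching whose functional is a vertex of $\Delta$.

\begin{Lemma}\label{monoid}
The monoid $M^+$ is generated by the degrees of simple cycles. If $p$ is a closed path through all vertices, then $\ov p+M^+\subseteq M_i$ for each $i\in Q_0$.
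\end{Lemma}

\begin{proof}
By Lemma \ref{egervary}, each element of $M^+$ is the degree of a circulation $z\geq0$. Such a circulation is a sum of simple cycles, and each of these can be spliced into $p$.
\end{proof}

\begin{Lemma}\label{homology}
Suppose $Q$ is nondegenerate.
\begin{enumerate}
\item Chains $z,z'$ satisfy $z\sim z'$ if and only if $\ov z=\ov{z'}$.
\item Taking homology classes gives an exact sequence
$$0\to\Z\sigma\to M\to H_1(\Sigma,\Z)\to0.$$
In particular $d=2g+1$, and a null-homologous cycle has degree $\mu\sigma$ with $\mu\geq1$.
\item Paths $p,q\in e_jkQe_i$ are equal in $\Lambda$ if and only if $p-q$ is null-homologous and $x(p)=x(q)$ for one $x\in\PP$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\ov z=0$, then Lemma \ref{egervary} gives $z\sim z'\geq0$ with $\ov{z'}=0$, and nondegeneracy forces $z'=0$. Together with (\ref{eps}), this proves all three claims.
\end{proof}

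\begin{Remark}
The toric description of dimer models by perfect matchings is standard; see \cite{Br}, and \cite{F} for the physics in higher genus. For geodesic ghor algebras, the link with homology and the dimension $2g+1$ are due to Baur and Beil \cite{BB1}, who also allow pinched surfaces. On a torus homologous paths are homotopic, so Lemma \ref{homology}.3 describes the homotopy relations of \cite{B}.
\end{Remark}

\begin{Lemma}\label{reduced}
Suppose $Q$ is nondegenerate and $g\geq1$. Then no unit cycle has length $1$. Furthermore, $\Lambda$ is the ghor algebra of a nondegenerate dimer quiver on $\Sigma$ with the same vertices, all of whose unit cycles have length at least $3$.
\end{Lemma}

\begin{proof}
Suppose a face has length at most $2$ and all its arrows lie on a single other face $f$. Every perfect matching contains one of these arrows, so $f$ has no further arrows. Then $\Sigma$ has two faces and at most two edges, contrary to $g\geq1$. This excludes length $1$.

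It also shows that if $ab$ is a unit cycle of length $2$, then the other unit cycles $pa$ and $qb$ through $a$ and $b$ bound distinct faces. Deleting $a$ and $b$ merges the three faces into one, bounded by $pq$. A perfect matching contains $a$ exactly when it meets $q$, and contains $b$ exactly when it meets $p$. Thus the perfect matchings of the two quivers correspond, $\eta(a)=\eta(q)$, and $\eta(b)=\eta(p)$. So $\Lambda$ is unchanged, and we may repeat.
\end{proof}

A \emph{cocycle} is a function $\xi\in\R^{Q_1}$ with sum zero on each unit cycle. A \emph{primitive} of $\xi$ on a subquiver is a function $\phi$ on its vertices such that $\xi(a)=\phi(\hd(a))-\phi(\tl(a))$ for each of its arrows. A \emph{weight} is a convex combination $w$ of perfect matchings. Thus $0\le w(a)\leq1$, unit cycles have weight $1$, and $w(z)$ depends only on $\ov z$.

\section{Sweeps}

In this section $Q$ is nondegenerate and $g\geq1$.

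\begin{Definition}
Let $z_0\geq0$ be a chain with $x_0(z_0)=0$ for some $x_0\in\PP$. A \emph{representative} of $z_0$ is a chain $z\geq0$ with $z\sim z_0$. An arrow is \emph{free} if it occurs in no representative. A \emph{block} is the set of faces in a connected component of the dual graph on the free arrows.
\end{Definition}

The arrows of $x_0$ are free, so every face has a free arrow.

\begin{Lemma}\label{sweep}
The blocks can be numbered $W_1,\dots,W_N$ so that each chain
$$z_m:=z_0+\partial(W_1+\dots+W_m)$$
is a representative. Here $z_N=z_0$, and we read indices modulo $N$. Moreover:
\begin{enumerate}
\item Let $b$ be a non-free arrow with $b^+\in W_l$ and $b^-\in W_m$. If $l\neq m$, then $b$ occurs in $z_l,z_{l+1},\dots,z_{m-1}$. If $l=m$, then $b$ occurs in every representative.
\item If a vertex of a face in $W_m$ meets a non-free arrow, then it lies on $z_{m-1}$ or $z_m$.
\end{enumerate}
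\end{Lemma}

\begin{proof}
Let $H$ be the set of $h\in\Z^{Q_2}$ with $z_0+\partial h\geq0$ and $\epsilon(h)=0$. It is closed under adding constants. By (\ref{eps}) and the choice of $x_0$,
\begin{equation}\label{nonneg}
z_0+\partial h\geq0\quad\text{implies}\quad\epsilon(h)\geq0 .
\end{equation}
If $h,h'\in H$, then $\max(h,h')$ and $\min(h,h')$ both satisfy the hypothesis of (\ref{nonneg}), and their values under $\epsilon$ add up to $0$. Hence both lie in $H$.

Choose a sequence $0=h_0<h_1<\dots<h_N=1$ in $H$ that cannot be refined, and let $W_m$ be the support of $h_m-h_{m-1}$. Every $h\in H$ is constant on $W_m$. For otherwise we could add a constant to $h$ so that it takes both a positive and a nonpositive value on $W_m$, and then $\min(\max(h,h_{m-1}),h_m)$ would refine the sequence. So an arrow with both faces in $W_m$ has the same multiplicity in all representatives. Any other arrow $b$ has its multiplicity raised at the step containing $b^+$ and lowered at the step containing $b^-$. This proves (1), and shows that $W_m$ is a union of blocks.

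Let $W\subseteq W_m$ be a nonempty union of blocks. We check that $z_{m-1}+\partial W\geq0$. Only an arrow $b$ with $b^-\in W$ and $b^+\notin W$ loses multiplicity, and it loses $1$. Such an arrow is not free, so it occurs in $z_{m-1}$ by (1). Thus $\epsilon(W)\geq0$ by (\ref{nonneg}), and likewise $\epsilon(W_m\setminus W)\geq0$. The sum is $0$, so $h_{m-1}+W\in H$ and $W=W_m$. Therefore $W_m$ is a single block.

For (2), turn around the vertex from the given face until the first non-free arrow is reached. That arrow has a face in $W_m$, so (1) applies.
\end{proof}

\begin{Remark}
Taking maxima and minima of height functions is a classical device; see Propp \cite{P}. Here it is applied to functions on the faces of $Q$. The blocks play the role of the columns and pillars in \cite[Section 4]{B}, but they may have positive genus.
\end{Remark}

\begin{Proposition}\label{arrow}
Let $a$ be an arrow, and let $\PP_a$ be the set of perfect matchings containing it. Suppose $Q\setminus y$ has no cycles for each $y\in\PP_a$. Then any cycle $c$ with $y(c)=1$ for all $y\in\PP_a$ is null-homologous.
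\end{Proposition}

\begin{proof}
Let $ap^+$ and $ap^-$ be the boundaries of $a^+$ and $a^-$. Apply Lemma \ref{sweep} to $z_0:=p^+$, and let $Q'$ be the union of the representatives. It avoids every $y\in\PP_a$, so it has no cycles. Hence each representative is a path from $\hd(a)$ to $\tl(a)$, and we may order the vertices of $Q'$ linearly so that its arrows increase.

Since $p^-$ is a representative, $\{a^+,a^-\}$ is a block. The path that follows this block in the sweep contains $p^+$, and so equals $z_0$. Thus the block is $W_N$, and $z_{N-1}=p^-$. For each $m$, let $\widetilde W_m$ be the connected surface obtained by gluing the faces of $W_m$ along free arrows.

(i) Let $m<N$, and put $q:=z_{m-1}$, $q':=z_m$. We claim that $\widetilde W_m$ has exactly one boundary circle, made up of a subpath of $q$ and a subpath of $q'$ with the same endpoints.

A non-free arrow with both faces in $W_m$ would lie on $p^+$, and hence on $a^+\notin W_m$. So the boundary of $\widetilde W_m$ consists of the arrows of $q'\setminus q$, traversed forwards, and those of $q\setminus q'$, traversed backwards. Each gap in the linear order is crossed by exactly one arrow of $q$ and one of $q'$. It follows that each boundary circle goes up a subpath of $q'$ and back down a subpath of $q$, and that different circles occupy intervals with disjoint interiors.

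Suppose there are at least two circles, and let $B$ be the earliest. Then $q\cup q'$ contains a path from any vertex of $B$ to any vertex of a later circle. The quiver on $\widetilde W_m$ is strongly connected, so it contains a path $r$ from a later circle to $B$. Choose $y\in\PP_a$ minimizing $y(r)$. Let $U$ be the set of vertices of $\widetilde W_m$ that can be reached from the later circles by paths in $\widetilde W_m$ avoiding $y$. The set $U$ misses $B$, since otherwise $Q\setminus y$ would have a cycle. Thus no boundary arrow enters or leaves $U$.

All arrows leaving $U$ belong to $y$. So each face of $W_m$ has at most one arrow leaving $U$, and equally many entering it. Replace the leaving arrows in $y$ by the entering arrows. The result is a perfect matching $y'\in\PP_a$ with $y'(r)=y(r)-1$. This contradiction proves the claim.

(ii) We claim that every cocycle $\xi$ has a primitive on $Q'$.

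For $0\leq m<N$, let $\phi_m$ be the primitive on $z_m$ that vanishes at $\hd(a)$. By (i), for $0<m<N$ the path $z_m$ arises from $z_{m-1}$ by exchanging one subpath for another, and these have the same $\xi$-sum because they differ by $\partial W_m$. Hence $\phi_m$ and $\phi_{m-1}$ agree at the endpoints of these subpaths, and at both ends of every common arrow. An arrow $b$ of $Q'$ lies on $z_m$ for an interval of indices in $[0,N-1]$; when $b$ lies on $z_0$, this is because $b^+\in W_N$. So each end of each arrow of $Q'$ receives a well-defined value.

Consider two ends of arrows of $Q'$ that are neighbors in the cyclic order around a vertex. They are adjacent on the boundary of some $\widetilde W_m$. This boundary consists of two paths with the same endpoints, by (i) if $m<N$, and by inspection if $m=N$. The two ends are therefore consecutive on one of the paths, or lie at their common start or common finish. In each case their values agree. So the values define a function on vertices, which is the required primitive.

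(iii) The hypothesis on $c$ gives $\ov{c-a}\geq0$, so $c-a\sim z$ for some $z\geq0$. An arrow $b$ of $z$ lies in no $y\in\PP_a$. Since $x(p^+)=1$ for $x\notin\PP_a$, we get $\ov{p^+-b}\geq0$. By Lemma \ref{egervary}, $b$ occurs in a representative of $p^+$. Thus $z-p^+$ is a circulation on $Q'$, and it is null-homologous by (ii). Therefore $c$ is homologous to the unit cycle $ap^+$.
\end{proof}

\section{Cycle structure}

In this section $Q$ is nondegenerate. A nonzero element of $M^+$ is \emph{indecomposable} if it is not a sum of two nonzero elements of $M^+$. Let $\alpha\neq\sigma$ be indecomposable. Then every nonnegative circulation of degree $\alpha$ is a simple cycle. Also $x_0(\alpha)=0$ for some $x_0\in\PP$, since $\alpha-\sigma\notin M^+$.

\begin{Proposition}\label{rounding}
If $Q$ satisfies $(*)$, then $M_i=M^+$ for each $i\in Q_0$.
\end{Proposition}

\begin{proof}
Let $\rho$ be an extremal ray of $C$, and delete from $Q$ all perfect matchings that vanish on $\rho$. The cycles that remain are those with degree in $\rho$, and there is at least one by Lemma \ref{monoid}. By $(*)$, $M_i$ contains a nonzero element of $\rho$. Hence $M_i$ contains a positive multiple of every element of $M^+$.

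We have $\sigma\in M_i$, so it suffices to show that each indecomposable $\alpha\neq\sigma$ lies in $M_i$. Let $c$ be a cycle of degree $\alpha$, and let $c'$ be a cycle at $i$ of degree $\mu\alpha$. By Lemma \ref{homology}, $c'=\mu c+\partial h$ for some $h$. For $0\leq l<\mu$ put
$$h_l:=\left\lfloor\frac{h+l}{\mu}\right\rfloor,\qquad z_l:=c+\partial h_l .$$
The inequality $h(a^+)\geq h(a^-)-\mu c(a)$ gives $h_l(a^+)\geq h_l(a^-)-c(a)$, so $z_l\geq0$. Also $\sum_lh_l=h$, so $\sum_lz_l=c'$. The numbers $\epsilon(h_l)=x_0(z_l)$ are nonnegative with sum $x_0(c')=0$, so they all vanish. Thus each $z_l$ has degree $\alpha$ and is a simple cycle. One of them passes through $i$.
\end{proof}

The rounding used here is an instance of the integer decomposition property of Baum and Trotter \cite{BT}.

\emph{For the rest of this section, assume that $g\geq2$ and that $M_i=M^+$ for each $i$.} We will use the following observation. If the homology classes of $\beta,\gamma\in M^+$ have nonzero intersection number, then for any vertices $i,j$,
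\begin{equation}\label{meet}
\text{there are cycles of degree $\beta$ at $i$ and of degree $\gamma$ at $j$ that share a vertex.}
\end{equation}

Given an indecomposable $\alpha\neq\sigma$, apply Lemma \ref{sweep} to a cycle of degree $\alpha$. We obtain blocks $W_1,\dots,W_N$ and simple cycles $c_0,\dots,c_N=c_0$. Let $Q^m$ be the union of $c_{m-1}$, $c_m$, and the boundaries of the faces in $W_m$.

\begin{Lemma}\label{generate}\
\begin{enumerate}
\item Each $Q^m$ is strongly connected, and all its vertices lie on $c_{m-1}\cup c_m$.
\item The cycles of $Q^1,\dots,Q^N$ span a subspace of $H_1(\Sigma,\R)$ of dimension at least $2g-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Every vertex lies on a cycle of degree $\alpha$, so the second assertion follows from Lemma \ref{sweep}.2. If $N=1$, then $Q^1=Q$. Otherwise $c_{m-1}$ and $c_m$ are distinct simple cycles, so $\partial W_m=c_m-c_{m-1}$ involves arrows of both. Thus $Q^m$ is connected, and it is a union of cycles.

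(2) Let $\xi$ be a cocycle vanishing on all these cycles. It has a primitive $\phi_m$ on each $Q^m$, and we normalize so that $\phi_m=\phi_{m+1}$ on $c_m$ for $1\leq m<N$. Then $\phi_N-\phi_1$ is constant on $c_0$, and this constant depends linearly on $\xi$.

Suppose the constant is zero. By Lemma \ref{sweep}.1, the primitives belonging to the two faces of any arrow agree at both ends of that arrow. Going around each vertex, we see that the $\phi_m$ define a primitive on $Q$. Hence the classes of such cocycles form a space of dimension at most $1$.
\end{proof}

The next proposition is where the torus and higher genus surfaces part ways.

\begin{Proposition}\label{systole}
Let $w$ be a weight that is positive on every cycle, and let $s$ be the least weight of a cycle that is not null-homologous. Then $s\leq1$.
\end{Proposition}

\begin{proof}
Let $\alpha$ be the degree of a cycle attaining $s$. By minimality and Lemma \ref{monoid}, $\alpha$ is indecomposable, and $\alpha\neq\sigma$. Suppose $s>1$. Then every cycle has weight at least $1$, by Lemma \ref{homology}.2. Let $\xi$ be any cocycle whose class vanishes on $\alpha$. We will show that $\xi$ has a primitive on every $Q^m$. The classes of these cocycles form a space of dimension $2g-1>1$, so this contradicts Lemma \ref{generate}.2.

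(i) Let $c$ be a cycle of degree $\alpha$. Suppose the boundary of a face $f$ is cut into two paths $r,r'$ of positive length, with endpoints on $c$. The endpoints are distinct, since otherwise $r$ and $r'$ would be cycles of total weight $1$. So they cut $c$ into paths $q$ and $q'$, where $q$ has the same tail and head as $r$.

The cycles $q'r$ and $r'q$ have total weight $s+1<2s$. Hence one of them is null-homologous, of degree $\mu\sigma$ with $\mu\geq1$. The other has degree $\alpha-(\mu-1)\sigma$, so $\mu=1$ and this other cycle has degree $\alpha$. We draw two conclusions:
\begin{itemize}
\item[(a)] one of $r,r'$ contains no free arrow;
\item[(b)] $\xi(r)=\xi(q)$. As this holds for every such cut, $\xi$ has a primitive on the union of $c$ and the boundary of $f$.
\end{itemize}

(ii) Fix $m$, and put $c:=c_{m-1}$, $c':=c_m$. By Lemma \ref{sweep}.1, the non-free arrows of a face in $W_m$ lie on $c$ if the face is negative, and on $c'$ if it is positive.

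Suppose $f\in W_m$ has $\ell\geq2$ free arrows. Removing them from its boundary leaves $\ell$ arcs, some of which may be single vertices. By (a), at most one arc meets $c$ and at most one meets $c'$. But every vertex of $f$ lies on $c\cup c'$. Therefore $\ell=2$, one arc lies on $c$ and avoids $c'$, and the other lies on $c'$ and avoids $c$. In particular, each free arrow of $f$ joins a vertex not on $c'$ to a vertex not on $c$.

If instead $f$ has one free arrow, then both ends of that arrow lie on $c$, or both lie on $c'$. So faces of the two kinds cannot share a free arrow. Since $W_m$ is connected, there are two cases.

(iii) Suppose $W_m=\{b^+,b^-\}$, where $b$ is the only free arrow of either face. Then $Q^m$ is the union of $c$ and the boundary of $b^+$, and (b) gives the primitive.

(iv) Suppose every face of $W_m$ has two free arrows, so that these faces form a closed band. In a negative face the arc on $c'$ is a single vertex, and in a positive face the arc on $c$ is a single vertex. The remaining arcs join up into a closed path in $c$ and a closed path in $c'$, whose difference is $\partial W_m=c'-c$. They are not both trivial, since otherwise the band would be all of $\Sigma$ and every arrow would be free. So they are all of $c$ and all of $c'$. By (ii), $c$ and $c'$ are disjoint.

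Choose primitives of $\xi$ on $c$ and on $c'$ that are compatible across one free arrow of the band. Since $\xi$ sums to zero around each face, they are compatible across the next free arrow, and so across all of them. This gives a primitive on $Q^m$.
\end{proof}

\begin{Proposition}\label{diameter}
Let $w$ be a weight that is positive on every cycle. Then there is a path of weight at most $14$ from any vertex to any other, and the cycles of weight at most $29$ span $H_1(\Sigma,\R)$.
\end{Proposition}

\begin{proof}
We begin with a general fact. Suppose that in some subquiver there is a path of weight at most $D$ from any vertex to any other. Choose such paths $p_v$ from a base vertex to $v$, and $p'_v$ from $v$ back to the base. Every circulation $z$ on the subquiver satisfies
$$z=\sum_a z(a)\Big[\big(p_{\tl(a)}+a+p'_{\hd(a)}\big)-\big(p_{\hd(a)}+p'_{\hd(a)}\big)\Big].$$
So the circulations are generated by cycles of weight at most $2D+1$.

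Now take $\alpha$ as in the proof of Proposition \ref{systole}, so that each $c_m$ has weight at most $1$. By Lemma \ref{generate}.1, either $c_{m-1}$ and $c_m$ meet, or they are joined by an arrow in each direction. So we may take $D=3$ in $Q^m$. By Lemma \ref{generate}.2, the cycles of weight at most $7$ span a subspace of $H_1(\Sigma,\R)$ of dimension at least $2g-1>g$. Such a subspace is not isotropic, so two of these cycles have nonzero intersection number. By (\ref{meet}), we may take $D=14$ in $Q$.
\end{proof}

\begin{Proposition}\label{simplematching}\
\begin{enumerate}
\item Every corner is a simple matching, and distinct simple matchings define distinct functionals on $M$.
\item Every arrow lies in a simple matching.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) A corner $x$ vanishes on a facet of $C$. This facet has dimension $2g$ and its span does not contain $\sigma$, so its image spans $H_1(\Sigma,\R)$. Thus it contains $\beta,\gamma\in M^+$ with nonzero intersection number. Cycles of these degrees avoid $x$, so $Q\setminus x$ is strongly connected by (\ref{meet}).

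If $x$ is simple, then each arrow outside $x$ lies on a cycle avoiding $x$. A perfect matching with the same functional is therefore contained in $x$, and so equals $x$.

(2) Let $a$ be an arrow, and suppose first that $Q\setminus y$ has no cycles for each $y\in\PP_a$. Apply Proposition \ref{systole} to the average of $\PP_a$. It gives a cycle $c$ that is not null-homologous and has $y(c)=1$ for all $y\in\PP_a$. This contradicts Proposition \ref{arrow}.

Hence there are $y\in\PP_a$ and an indecomposable $\alpha$ with $y(\alpha)=0$. Consider the sweep for $\alpha$. The perfect matchings that vanish on $\alpha$ are exactly those consisting of free arrows, so they may be chosen independently on each block. The arrow $a$ is free; say its faces lie in $W_m$. Its ends lie on $c_{m-1}\cup c_m$, and these two cycles either coincide or are connected through the quivers $Q^l$ with $l\neq m$. So there is a circulation $z$ with $z(a)=1$ that involves no other free arrow of $W_m$.

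Among the perfect matchings $x$ that vanish on $\alpha$, those maximizing $x(z)$ define a face of $\Delta$. So one of them is a corner. It contains $a$, since otherwise replacing it by $y$ on $W_m$ would increase $x(z)$. It is simple by (1).
\end{proof}

\begin{Remark}
For cancellative quivers on a torus, the conclusion of Proposition \ref{simplematching}.2 is \cite[Theorem 4.25]{B}; see also \cite{IU}. The proof given here has no analogue there, as it rests on Proposition \ref{systole}.
\end{Remark}

\section{Proof of main theorem}

We now allow $Q$ to be degenerate, and $g$ to be arbitrary, unless stated otherwise.

\begin{Theorem}\label{center}
The centers of $\Lambda$ and $T$ are $R$ and $S$, and $S=k[M^+]$ is normal and Gorenstein of dimension $d$. For any $\PP_0\subseteq\PP$, the center of $kQ/\ker\tau_{\PP_0}$ has Krull dimension equal to the rank of the image $M_0$ of $M$ in $\Z^{\PP_0}$. In particular $\dim R=d$.
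\end{Theorem}

\begin{proof}
By Lemma \ref{monoid}, $S=k[M^+]=k[C\cap M]$. This is a normal toric ring, and it is Gorenstein because the interior lattice points of $C$ form the set $\sigma+M^+$.

A matrix commuting with the images of the vertices is diagonal. If it also commutes with the images of the arrows, then it is scalar. So in each of our algebras the center is the intersection of the corner rings.

Let $p$ be a closed path through all vertices. The center of $kQ/\ker\tau_{\PP_0}$ contains the monomials coming from $\sigma$ and from $\ov p+M^+$. Since $M=M^++\Z\sigma$, inverting the monomials of $\sigma$ and $\ov p$ yields the Laurent ring $k[M_0]$. So the Krull dimension is at least $\operatorname{rank}M_0$. It is at most the transcendence degree, which is also $\operatorname{rank}M_0$.
\end{proof}

\begin{Theorem}\label{relations}
If $\PP_0$ is spanning, then $\ker\tau_{\PP_0}=\ker\eta$. Otherwise $kQ/\ker\tau_{\PP_0}\not\cong\Lambda$. Every minimal spanning set has $d$ elements.
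\end{Theorem}

\begin{proof}
The kernel of $\tau_{\PP_0}$ contains $\ker\eta$, and is spanned by the differences $p-q$ of paths with the same tail, the same head, and $x(p-q)=0$ for all $x\in\PP_0$. Here $\ov{p-q}\in M$. If $\PP_0$ is spanning, it follows that $\ov p=\ov q$. If it is not, then the two centers have different dimensions by Theorem \ref{center}. The minimal spanning sets are the bases of the dual of $M_\R$ that consist of perfect matchings.
\end{proof}

\begin{Theorem}\label{simples}
The simple $\Lambda$-modules of maximal dimension have dimension vector $1^{Q_0}$. The map $\tau_{\PP_0}$ classifies all of them if and only if $\PP_0$ is spanning and contains $\SM$.
\end{Theorem}

\begin{proof}
(i) Let $V$ be simple with $e_iV\neq0$. Then $e_iV$ is a simple $k[M_i]$-module, and so is isomorphic to a residue field $K$ of $k[M_i]$. The elements of $M_i$ with nonzero image in $K$ generate a subgroup $M'\subseteq M$, and $K$ is a quotient of the finitely generated algebra $k[M']$. Thus $K=k$, and $\dim e_iV\le1$ (compare \cite[Section 3]{BB3}).

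A module of dimension vector $1^{Q_0}$ is simple exactly when the arrows acting nontrivially form a strongly connected quiver on $Q_0$. Evaluating $\eta$ at a point of $(k^\times)^{\PP}$ gives such a module. This proves the first assertion.

(ii) Suppose $\PP_0$ is spanning and contains $\SM$. Let $V$ be simple of dimension vector $1^{Q_0}$, with support $Q_V$. Choose a closed path $p$ in $Q_V$ through all its vertices and arrows, and set
$$X:=\{x\in\PP : x(p)=0\}\subseteq\SM\subseteq\PP_0 .$$
We claim that $Q_V=Q\setminus\bigcup X$. The inclusion $\subseteq$ is clear. Let $a$ be an arrow outside $\bigcup X$, and complete it to a cycle $c$ by a path in $Q_V$. Then $\mu\ov p-\ov c\in M^+$ for large $\mu$, so this is the degree of a sum of cycles. Splice these cycles and $c$ into $p$. The resulting closed path contains $a$ and equals $p^{\mu+1}$ in $\Lambda$. Hence $a$ acts nontrivially, proving the claim.

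Fix a vertex $i$. The closed paths of $Q_V$ at $i$ act by nonzero scalars that depend only on their degrees. These scalars define a character of the subgroup $M_V\subseteq M$ generated by the degrees. Since $X$ vanishes on $M_V$ and $\PP_0$ is spanning, $M_V$ embeds in $\Z^{\PP_0\setminus X}$. Since $k^\times$ is divisible, the character extends to a point of $(k^\times)^{\PP_0\setminus X}$. Extend this point by zero on $X$, and evaluate $\tau_{\PP_0}$ there. We obtain a module with support $Q_V$ on which closed paths at $i$ act as they do on $V$. Rescaling basis vectors along a spanning tree of $Q_V$ directed away from $i$ shows that it is isomorphic to $V$.

(iii) Conversely, suppose $\tau_{\PP_0}$ classifies all these modules. For $x\in\SM$, evaluate $\eta$ with $x=0$ and all other variables equal to $1$. This gives a simple module, and the arrows acting as zero are those in $x$. So $x$ is a union of members of $\PP_0$, which forces $x\in\PP_0$.

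If $\PP_0$ is not spanning, take a nonzero $u\in M$ in the kernel of $M\to\Z^{\PP_0}$. By Lemma \ref{monoid}, $u=\ov p-\ov q$ for closed paths $p,q$ at one vertex. Evaluate $\eta$ at a point of $(k^\times)^{\PP}$ where the Laurent monomial with exponent $u$ is not $1$. This gives a simple module on which $p-q$ acts nontrivially, although $\tau_{\PP_0}(p-q)=0$.
\end{proof}

\begin{Theorem}\label{noetherian}
Let $Q$ be nondegenerate. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is left noetherian, or right noetherian;
\item $R$ is noetherian;
\item $\Lambda$ is a finitely generated $R$-module;
\item $R=S$;
\item $\Lambda=T$;
\item $Q$ satisfies $(*)$.
\end{enumerate}
When they hold, $\Lambda$ is noetherian on both sides.
\end{Theorem}

\begin{proof}
(4) $\Leftrightarrow$ (5): This holds because $T=\Lambda S$ has center $S$.

(4) $\Rightarrow$ (1), (2), (3): Removing cycles from a path shows that $T$ is generated over $S$ by the finitely many paths without repeated vertices. The ring $S$ is noetherian, so $T$ is noetherian on both sides.

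(3) $\Rightarrow$ (2): This is the Artin--Tate lemma.

(1) or (2) $\Rightarrow$ (6): Fix $i\in Q_0$. Let $L=M_i$ in case (1), and $L=\bigcap_jM_j$ in case (2). Then $k[L]$ is noetherian, so the monoid $L\subseteq\N^{\PP}$ is finitely generated. Let $c$ be a cycle, and let $p$ be a closed path through all vertices. By Lemma \ref{monoid}, $\ov p+\mu\ov c\in L$ for all $\mu\geq0$. So $\ov c$ lies in the closed rational cone spanned by $L$, and a positive multiple of $\ov c$ lies in $L\subseteq M_i$. Thus some cycle at $i$ avoids every perfect matching that $c$ avoids.

(6) $\Rightarrow$ (4): This is Proposition \ref{rounding}.
\end{proof}

\begin{Remark}
On a torus, the equivalence of (1)--(4) is due to Beil \cite{B2}. Equivalences of this type were proved for quiver algebras under additional hypotheses in \cite[Theorem 4.1]{B1}. In higher genus, Baur and Beil showed that (2) implies (1) and (3), and that $\Lambda$ is nonnoetherian when it is geodesic and some cycle has no power in $R$; see \cite[Section 2]{BB2}. The step that removes all extra hypotheses is Proposition \ref{rounding}.
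\end{Remark}

\begin{Theorem}\label{finite}
Let $g\geq2$, and put $\nu:=(58g+30)^{2g}$. If $Q$ is nondegenerate and $\Lambda$ is noetherian, then
$$n\leq(2g\nu)^{14\nu}.$$
Only finitely many algebras $\Lambda$ arise in this way, up to isomorphism.
\end{Theorem}

\begin{proof}
By Lemma \ref{reduced}, we may assume that all unit cycles have length at least $3$. By Theorem \ref{noetherian}, $M_i=M^+$ for each $i$, so the results of Section 4 apply. We may also assume $n\ge2$.

(i) We claim that $|\SM|\leq\nu$. Choose a weight $w$ whose functional is the centroid of $\Delta$. It is positive on every cycle. By Proposition \ref{diameter}, there are cycles $\gamma_1,\dots,\gamma_{2g}$ of weight at most $29$ whose classes form a basis of $H_1(\Sigma,\R)$. A nonnegative affine function on a convex body of dimension $2g$ is everywhere at most $2g+1$ times its value at the centroid. Therefore
$$0\leq x(\gamma_l)\leq29(2g+1)\qquad\text{for all $x\in\PP$ and all $l$}.$$
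These $2g$ integers, together with $x(\sigma)=1$, determine the functional of $x$. The claim follows from Proposition \ref{simplematching}.1.

(ii) Now let $w$ be the average of the simple matchings. By (i) and Proposition \ref{simplematching}.2, each arrow has weight at least $1/\nu$. By Proposition \ref{diameter}, every vertex can be reached from a fixed vertex by a path of length at most $14\nu$.

(iii) We claim that each vertex $v$ has outdegree $\delta_v\leq(2g-1)\nu$. An \emph{angle} at $v$ is a pair of consecutive arrows of a unit cycle meeting at $v$. There are $2\delta_v$ of them. For $x\in\SM$, let $\kappa_v(x)$ be the number of angles at $v$ with neither arrow in $x$.

Each end at $v$ of an arrow in $x$ belongs to two angles, and no angle has both arrows in $x$. So $\kappa_v(x)$ is even. It vanishes only if $x$ contains all arrows into $v$ or all arrows out of $v$, which is impossible for a simple matching. Thus $\kappa_v(x)\geq2$. A face of length $\ell$ has $\ell-2$ angles avoiding $x$, so by Euler's formula
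$$\sum_v\big(\kappa_v(x)-2\big)=2|Q_1|-2|Q_2|-2n=4g-4 .$$
Hence $\kappa_v(x)\leq4g-2$. Finally, every angle avoids some simple matching, namely one containing a third arrow of its face. Thus $2\delta_v\leq(4g-2)\nu$.

(iv) The bound on $n$ follows from (ii) and (iii). Since $3|Q_2|\leq2|Q_1|$, Euler's formula gives $|Q_1|\leq3(n+2g-2)$. There are only finitely many quivers of this size, and finitely many choices of unit cycles for each. These data determine $\Lambda$.
\end{proof}

We close with two examples. In both we list the arrows of a unit cycle in the order they are traversed, and obtain $\Sigma$ by attaching a disc along each unit cycle.

\begin{Example}\label{hyperelliptic}
Let $n=2g+2$ and $Q_0=\Z/n\Z$, with two arrows $a_i,b_i:i\to i+1$ for each $i$. Take the unit cycles
$$(a_1,a_2,\dots,a_n),\quad(b_1,b_2,\dots,b_n),\quad(a_1,b_2,a_3,\dots,b_n),\quad(b_1,a_2,b_3,\dots,a_n).$$
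The four angles at each vertex form a single circle, so we obtain an oriented surface, of Euler characteristic $n-2n+4=2-2g$. Each pair $\{a_i,b_i\}$ is a perfect matching, so $Q$ is nondegenerate. Every cycle passes through every vertex, so $(*)$ holds and $\Lambda$ is noetherian.

For $g\ge2$, the only noetherian examples with more than one vertex known in \cite{BB1} were its higher genus conifolds. We do not know whether $2g+2$ is the largest possible number of vertices.
\end{Example}

\begin{Example}\label{nocontraction}
Let $g\geq2$. Take arrows $a,a':1\to2$ and $b,b':2\to1$, together with loops $l_1,\dots,l_{2g-2}$ at vertex $1$, and the two unit cycles
$$(a,b,a',b',l_1,\dots,l_{2g-2}),\qquad(a,b',a',b,l_{2g-2},\dots,l_1).$$
Again the angles at each vertex form a single circle, and the surface has genus $g$. The perfect matchings are the single arrows, and all of them are simple. Deleting $a$ and $a'$ leaves cycles at $1$ but none at $2$, so $\Lambda$ is not noetherian. The cycle algebra
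$$S=k[\,ab,\ ab',\ a'b,\ a'b',\ l_1,\dots,l_{2g-2}\,]$$
is singular. The only way to contract arrows without collapsing a loop is to contract one of $a,a',b,b'$, and the resulting cycle algebra is a polynomial ring. So $Q$ cannot be contracted to a quiver with the same cycle algebra and a noetherian ghor algebra. On a torus such a contraction always exists \cite{B3}.
\end{Example}

\end{document}
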